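\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Intersecting Families of Permutations by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis, Friedgut and Pilpel proved that for $n$ large in terms of $k$, a family of permutations of $n$ points, any two of which agree in at least $k$ places, has at most $(n-k)!$ members. We give a short, self-contained proof of this theorem, including the case of equality and the cross-intersecting version, for all $n>150k$. The proof is an induction on $n$ whose step is one weighted double count. It uses no representation theory, hypercontractivity or spread lemma.
\end{abstract}

\section{Introduction}
By the Erd\H{o}s--Ko--Rado theorem \cite{ekr}, when $n$ is large, the best way to choose $r$-subsets of $[n]=\{1,\ldots,n\}$ so that any two share $k$ elements is to put the same $k$ elements in all of them. This paper concerns the corresponding fact about the symmetric group $S_n$.

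Permutations $\sigma,\tau\in S_n$ {\em agree at} $i$ if $\sigma(i)=\tau(i)$, and they {\em $k$-intersect} if there are at least $k$ such points $i$. A family $I\subset S_n$ is {\em $k$-intersecting} if its members pairwise $k$-intersect. Deza and Frankl \cite{deza-frankl} conjectured, and Ellis, Friedgut and Pilpel \cite{efp} proved, that such a family has at most $(n-k)!$ members once $n$ is large enough. We give a new proof. Its only tools are averaging, exchanging two values of a permutation, and the formula for the number of derangements.

\subsection{History and related results}
Write $T_{i\mapsto j}$ for the set of permutations in $S_n$ which send $i$ to $j$. A {\em $k$-coset} is a non-empty set of the form
\[T_{i_1\mapsto j_1}\cap\cdots\cap T_{i_k\mapsto j_k}\]
with $i_1,\ldots,i_k$ distinct. It is $k$-intersecting and has $(n-k)!$ members.

For $k=1$, the upper bound is due to Deza and Frankl \cite{deza-frankl}, and the case of equality to Cameron and Ku \cite{cameron-ku} and to Larose and Malvenuto \cite{larose-malvenuto}. The proof for general $k$ in \cite{efp} applies a weighted form of Hoffman's eigenvalue bound, with weights found from the character table of $S_n$. The treatment of equality there has a gap \cite{filmus}, but the statement follows from the stability theorem of Ellis \cite{ellis}.

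Several other proofs are now known. Ellis and Lifshitz \cite{ellis-lifshitz} combine approximation by juntas with representation theory. Kupavskii and Zakharov \cite{kz} gave what is, to our knowledge, the simplest proof so far; it works for $n>2^{22}k\log_2^2 n$. They decompose a family into `spread' pieces, use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz} to show that the cores of the pieces are $k$-intersecting, and then analyse the cores by a peeling procedure.

Keller, Lifshitz, Minzer and Sheinfeld \cite{klms} reached the range $n\geq c_0k$, for an absolute constant $c_0$, and for pairs of families as well. They use hypercontractivity for global functions to find a $1$-coset in which a large family has increased density, and amplify this increase by induction. Wen and Lv \cite{wen-lv} used spread approximations to obtain sharp stability theorems for $n\geq 400k$. Also by spread approximations, Keller, Kupavskii, Lifshitz and Sheinfeld \cite{kkls} found the largest $k$-intersecting families for every $k$, when $n$ exceeds an absolute constant. These last two papers prove much more than we do; our aim is simplicity.

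The closest earlier argument to ours is the inductive half of \cite{klms}. From it we take the plan of inducting on $n$ for pairs of families, starting from a crude bound whose excess decays geometrically, and of using the bound for $n-1$ to turn a density increase into near-containment in a coset. The passage from $S_n$ to $S_{n-1}$ in Lemma \ref{lem:restrict} goes back to Ellis \cite{ellis}, and the exchange of values behind it is essentially the `fixing' operation of Cameron and Ku \cite{cameron-ku}. Finishing with a count of derangements is standard; see again \cite{ellis}. The new ingredient is the weighted count in Lemmas \ref{lem:upper} and \ref{lem:lower}. It takes the place of the eigenvalue bound, the spread lemma or hypercontractivity, and it finds all $k$ points of the coset at once.

\subsection{Our main results}
Throughout, $k$ is a positive integer. We prove the two main theorems of \cite{efp} in the following form.

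\begin{theorem}\label{thm:main}
Let $n>150k$. Every $k$-intersecting family $I\subset S_n$ satisfies $|I|\leq (n-k)!$, and the families attaining this bound are exactly the $k$-cosets.
\end{theorem}

\begin{definition}
Families $I,J\subset S_n$ are {\em $k$-cross-intersecting} if $\sigma$ and $\tau$ $k$-intersect for all $(\sigma,\tau)\in I\times J$. With $k$ fixed and $n\geq k$, let $M_n$ be the maximum of $|I||J|$ over all such $I,J\subset S_n$.
\end{definition}

\begin{theorem}\label{thm:cross}
Let $n>150k$. Any $k$-cross-intersecting families $I,J\subset S_n$ satisfy $|I||J|\leq (n-k)!^2$, with equality exactly when $I$ and $J$ are the same $k$-coset.
\end{theorem}

There are two stages. First, we show that if a pair is large compared with the best pair in $S_{n-1}$, then it lies in a coset.

\begin{theorem}\label{thm:step}
Let $n\geq 110k$, and let $I,J\subset S_n$ be $k$-cross-intersecting, with
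\[|I||J|\geq \tfrac34 (n-k)^2M_{n-1}.\]
Then $I\cup J$ is contained in a $k$-coset.
\end{theorem}

This gives a recursive bound on $M_n$. Solving the recursion, we obtain the stability theorem of \cite{klms} with an explicit constant.

\begin{theorem}\label{thm:stability}
Let $n>150k$, and let $I,J\subset S_n$ be $k$-cross-intersecting, with $|I||J|\geq\frac34(n-k)!^2$. Then $I\cup J$ is contained in a $k$-coset.
\end{theorem}

Since a $k$-coset has $(n-k)!$ members, Theorem \ref{thm:stability} implies Theorem \ref{thm:cross}. Theorem \ref{thm:main} is the case $I=J$.

\subsection{Structure of the paper}
Section \ref{sec:background} records two standard estimates. Section \ref{sec:count} contains the double count, and in section \ref{sec:proofs} we deduce Theorems \ref{thm:step} and \ref{thm:stability}.

\section{Background}\label{sec:background}
At most $\binom nk(n-k)!$ permutations $k$-intersect a given one. Together with the example of a $k$-coset, this shows that
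\begin{equation}\label{eq:crude}
(n-k)!^2\leq M_n\leq \binom nk^2(n-k)!^2.
\end{equation}

\begin{lemma}\label{lem:derange}
Let $n\geq k+2$, let $T\subset S_n$ be a $k$-coset, and let $\sigma\in S_n\setminus T$. Then at most $\frac23(n-k)!$ members of $T$ $k$-intersect $\sigma$.
\end{lemma}
\begin{proof}
Put $m=n-k$. Ignoring the $k$ prescribed values, we may view the members of $T$ as the bijections between two $m$-sets $X$ and $Y$. As $\sigma$ is injective, some $\pi\in T$ agrees with $\sigma$ at every $x\in X$ for which $\sigma(x)\in Y$.

Suppose $\tau\in T$ $k$-intersects $\sigma$. Since $\sigma\notin T$, they agree at some $x\in X$. Then $\sigma(x)\in Y$, so $\tau(x)=\pi(x)$. But the number of $\tau\in T$ which differ from $\pi$ throughout $X$ is the derangement number $m!\sum_{s=0}^m(-1)^s/s!$, and this is at least $m!/3$ for $m\geq2$.
\end{proof}

\section{Counting agreements}\label{sec:count}
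In this section, $n>\max\{k,4\}$, and $I,J\subset S_n$ are $k$-cross-intersecting. We write $I_{i\mapsto j}=I\cap T_{i\mapsto j}$, and likewise for $J$.

\subsection{Exchanging two values}
Fix $i,j\in[n]$. For $\rho\in T_{i\mapsto j}$ and $x\neq i$, let $\rho_x$ be obtained from $\rho$ by exchanging the values at $i$ and $x$:
\[\rho_x(i)=\rho(x),\qquad \rho_x(x)=j,\qquad \rho_x=\rho\ \textrm{ elsewhere}.\]
Each permutation outside $T_{i\mapsto j}$ equals $\rho_x$ for exactly one pair $(\rho,x)$. So the sets
\[F_\rho=J\cap\{\rho_x:\ x\neq i\}\qquad(\rho\in T_{i\mapsto j})\]
partition $J\setminus J_{i\mapsto j}$, and each has at most $n-1$ members. Let
\[R=\{\rho\in T_{i\mapsto j}:\ F_\rho\neq\emptyset\}.\]

\begin{lemma}\label{lem:restrict}
We have $|I_{i\mapsto j}||R|\leq M_{n-1}$, and hence
\[|I_{i\mapsto j}|\,|J\setminus J_{i\mapsto j}|\leq (n-1)M_{n-1}.\]
\end{lemma}
\begin{proof}
Let $\sigma\in I_{i\mapsto j}$ and $\rho\in R$, and choose $x$ with $\rho_x\in J$. Since $\sigma(i)=j=\rho_x(x)$, the permutations $\sigma$ and $\rho_x$ agree neither at $i$ nor at $x$. So they agree at $k$ or more other points, and there $\rho_x=\rho$. Thus $\sigma$ and $\rho$ agree at $k$ or more points besides $i$. Deleting $i$ from the domain and $j$ from the range, and relabelling, turns $I_{i\mapsto j}$ and $R$ into $k$-cross-intersecting families in $S_{n-1}$ of the same sizes.
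\end{proof}

\subsection{Tight pairs}
\begin{definition}
A pair $(\sigma,\tau)\in I\times J$ is {\em tight} if $\sigma$ and $\tau$ agree at exactly $k$ points. Give tight pairs weight $2$, and all other pairs in $I\times J$ weight $1$. For $i\in[n]$, let $W_i$ be the total weight of the pairs which agree at $i$.
\end{definition}

The next lemma is the heart of the proof: doubling the weight of the tight pairs costs nothing beyond the error term of Lemma \ref{lem:restrict}.

\begin{lemma}\label{lem:upper}
Let $i\in[n]$, and choose $j$ to maximize $|I_{i\mapsto j}|$. Then
\[W_i\leq 2|I_{i\mapsto j}||J_{i\mapsto j}|+(n-1)M_{n-1}.\]
\end{lemma}
\begin{proof}
Consider the pairs $(\sigma,\tau)\in I\times J$ which agree at $i$. Those with $\tau(i)=j$ have total weight at most $2|I_{i\mapsto j}||J_{i\mapsto j}|$. By Lemma \ref{lem:restrict}, it is enough to show, for each $\rho\in R$, that those with $\tau\in F_\rho$ have total weight at most $(n-1)|I_{i\mapsto j}|$.

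Each $\tau$ has $|I_{i\mapsto\tau(i)}|\leq|I_{i\mapsto j}|$ partners $\sigma$, so there are at most $|F_\rho||I_{i\mapsto j}|$ of these pairs. If none is tight, we are done.

Suppose that one of them, $(\sigma,\rho_x)$, is tight. Then $\sigma$ and $\rho$ agree at no more than $k-1$ points outside $\{i,x\}$. Since $\sigma(i)=\rho(x)$, they agree neither at $i$ nor at $x$. So $\rho$ does not $k$-intersect $\sigma$. Every $\rho_y\in F_\rho$ does, and must therefore agree with $\sigma$ at $i$ or at $y$. In the first case $\rho(y)=\sigma(i)$, so $y=x$; in the second, $y=\sigma^{-1}(j)$. Hence $|F_\rho|\leq2$, and the total weight is at most $4|I_{i\mapsto j}|\leq(n-1)|I_{i\mapsto j}|$.
\end{proof}

\begin{lemma}\label{lem:lower}
At least $k$ points $i\in[n]$ satisfy $W_i\geq 2|I||J|/n$.
\end{lemma}
\begin{proof}
Let $K$ be the set of such points, and suppose $|K|\leq k-1$. Outside $K$, a tight pair agrees at least once, and any other pair agrees at least twice. So every pair contributes at least $2$ to $\sum_{i\notin K}W_i$. But this sum is less than $2|I||J|$ by the definition of $K$, a contradiction.
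\end{proof}

\section{Proof of main theorems}\label{sec:proofs}
\subsection{Proof strategy}
Lemma \ref{lem:restrict} says that if $|I||J|$ is large, then a $1$-coset contains either very little of both families or nearly all of both. At each of the $k$ points given by Lemma \ref{lem:lower}, Lemma \ref{lem:upper} supplies a $1$-coset for which the first alternative fails. The intersection of these $1$-cosets contains most of $I$ and $J$, and Lemma \ref{lem:derange} then shows that it contains everything.

\subsection{The inductive step}
\begin{proof}[Proof of Theorem \ref{thm:step}]
By (\ref{eq:crude}), the hypothesis implies $|I||J|\geq\frac34(n-k)!^2$. Since $(n-k)^2\geq\frac89n^2$, it also implies
\[\frac{(n-1)M_{n-1}}{|I||J|}\leq\frac{4n}{3(n-k)^2}\leq\frac{3}{2n}.\]

By Lemma \ref{lem:lower}, there is a $k$-set $K\subset[n]$ such that $W_i\geq2|I||J|/n$ for all $i\in K$. Fix $i\in K$, choose $j=j(i)$ to maximize $|I_{i\mapsto j}|$, and put
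\[a=|I_{i\mapsto j}|/|I|,\qquad b=|J_{i\mapsto j}|/|J|.\]
Lemma \ref{lem:upper} gives $\frac2n\leq2ab+\frac3{2n}$, so $ab\geq\frac1{4n}$. Lemma \ref{lem:restrict}, applied to $(I,J)$ and to $(J,I)$, gives
\[a(1-b)\leq\frac3{2n},\qquad b(1-a)\leq\frac3{2n}.\]
Multiplying these two inequalities and dividing by $ab$, we get $(1-a)(1-b)\leq 9/n$. Therefore
\[1-ab=a(1-b)+b(1-a)+(1-a)(1-b)\leq\frac{12}{n}.\]
In other words, the proportion of pairs $(\sigma,\tau)\in I\times J$ for which $\sigma(i)=\tau(i)=j(i)$ fails is at most $12/n$.

Let $T=\bigcap_{i\in K}T_{i\mapsto j(i)}$. As $12k/n<1/9$, the union bound gives
\[|I\cap T|\,|J\cap T|>\tfrac89|I||J|\geq\tfrac23(n-k)!^2.\]
In particular $T$ is non-empty, so it is a $k$-coset. Both factors on the left are at most $(n-k)!$, so both exceed $\frac23(n-k)!$. Each $\sigma\in I$ $k$-intersects every member of $J\cap T$, and so lies in $T$ by Lemma \ref{lem:derange}. Thus $I\subset T$, and in the same way $J\subset T$.
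\end{proof}

\subsection{Solving the recursion}
\begin{proof}[Proof of Theorem \ref{thm:stability}]
Put $f_n=M_n/(n-k)!^2\geq1$. The hypothesis of Theorem \ref{thm:step} then reads
\begin{equation}\label{eq:hyp}
|I||J|\geq\tfrac34f_{n-1}\,(n-k)!^2.
\end{equation}
Let $n\geq110k$, and take a pair attaining $M_n$. If it satisfies (\ref{eq:hyp}), it lies in a $k$-coset, and $f_n=1$. If not, $f_n<\frac34f_{n-1}$. Hence
\[f_n\leq\max\{1,\tfrac34f_{n-1}\}\qquad(n\geq110k).\]
By (\ref{eq:crude}), and since $110e<300<(4/3)^{20}$,
\[f_{110k}\leq\binom{110k}{k}^2\leq(110e)^{2k}<(4/3)^{40k}.\]
It follows that $f_n=1$ for all $n\geq150k$. So for $n>150k$ we have $f_{n-1}=1$, condition (\ref{eq:hyp}) is the hypothesis of Theorem \ref{thm:stability}, and Theorem \ref{thm:step} gives the conclusion.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:cross} are now proved as well.

\section{Open Problems}
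We have made no effort to optimize the constant $150$. Ellis, Friedgut and Pilpel \cite{efp} conjectured that the bound $|I|\leq(n-k)!$ holds whenever $n>2k$, and by \cite{kkls} this is true with at most finitely many exceptions. Can an argument of the present kind cover this whole range? The proof of Lemma \ref{lem:lower} in fact gives $k$ points with $W_i\geq 2|I||J|/(n-k+1)$. If $f_{n-1}=1$ and $|I||J|=(n-k)!^2$, the error term in Lemma \ref{lem:upper} is $(n-1)|I||J|/(n-k)^2$. These two quantities cross near $n=2k$. However, the union bound and the crude start of the recursion would both have to be replaced in order to get there.

\begin{thebibliography}{99}

\bibitem{alwz}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
\newblock Improved bounds for the sunflower lemma.
\newblock {\em Annals of Mathematics}, 194:795--815, 2021.

\bibitem{cameron-ku}
P.~J. Cameron and C.~Y. Ku.
\newblock Intersecting families of permutations.
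\newblock {\em European Journal of Combinatorics}, 24:881--890, 2003.

\bibitem{ellis}
D.~Ellis.
\newblock Stability for $t$-intersecting families of permutations.
\newblock {\em Journal of Combinatorial Theory, Series A}, 118:208--227, 2011.

\bibitem{efp}
D.~Ellis, E.~Friedgut and H.~Pilpel.
\newblock Intersecting families of permutations.
\newblock {\em Journal of the American Mathematical Society}, 24:649--682, 2011. With a 2017 erratum at arXiv:1011.3342.

\bibitem{ellis-lifshitz}
D.~Ellis and N.~Lifshitz.
\newblock Approximation by juntas in the symmetric group, and forbidden intersection problems.
\newblock {\em Duke Mathematical Journal}, 171:1417--1467, 2022.

\bibitem{ekr}
P.~Erd\H{o}s, C.~Ko and R.~Rado.
\newblock Intersection theorems for systems of finite sets.
\newblock {\em Quarterly Journal of Mathematics, Oxford}, 12:313--320, 1961.

\bibitem{filmus}
Y.~Filmus.
\newblock A comment on Intersecting Families of Permutations.
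\newblock arXiv:1706.10146, 2017.

\bibitem{deza-frankl}
P.~Frankl and M.~Deza.
\newblock On the maximum number of permutations with given maximal or minimal distance.
\newblock {\em Journal of Combinatorial Theory, Series A}, 22:352--360, 1977.

\bibitem{kkls}
N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld.
\newblock A complete intersection theorem for large permutation groups.
\newblock arXiv:2607.00318, 2026.

\bibitem{klms}
N.~Keller, N.~Lifshitz, D.~Minzer and O.~Sheinfeld.
\newblock On $t$-intersecting families of permutations.
\newblock {\em Advances in Mathematics}, 445:109650, 2024.

\bibitem{kz}
A.~Kupavskii and D.~Zakharov.
\newblock Spread approximations for forbidden intersections problems.
\newblock {\em Advances in Mathematics}, 445:109653, 2024.

\bibitem{larose-malvenuto}
B.~Larose and C.~Malvenuto.
\newblock Stable sets of maximal size in Kneser-type graphs.
\newblock {\em European Journal of Combinatorics}, 25:657--673, 2004.

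\bibitem{wen-lv}
J.~Wen and B.~Lv.
\newblock Sharp stability for cross $t$-intersecting families of permutations in the linear range.
\newblock arXiv:2609.14409, 2026.

\end{thebibliography}
\end{document}
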